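# Finite-thickness gravastar in de Rham–Gabadadze–Tolley like massive gravity: radial stability and a sharp mass bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Mazur–Mottola gravastar is constructed in dRGT like massive gravity without the thin shell approximation, and its radial pulsations are studied with both boundaries of the stiff shell free to move. Let $a=1+m^2C^2c_2>0$ and $\gamma=m^2Cc_1\ge0$, and let $\eta\in[0,1]$ be the squared sound speed on the two interfaces. For every gravastar lying inside its photon sphere, we prove that a single critical thickness separates stable from unstable shells. Stable shells of mass $M$ and radius $R$ exist there if and only if $(1+4\eta)M<R[(1+2\eta)a+\eta\gamma R]$. Consequently, radially stable gravastars can approach their horizon radius if and only if $M\le2a^2/\gamma$. The stability boundary in that limit is given by an elementary equation. For $m=0$ the results apply to the original five-layer gravastar of general relativity.

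## I. Introduction

The gravastar of Mazur and Mottola [1] has five layers: a core with $p=-\rho$, a shell with $p=\rho$, a vacuum exterior, and two interfaces which carry stress but no energy. Their argument for its stability uses the entropy of the shell with both interfaces held fixed. To obtain a dynamical test, Visser and Wiltshire [2] merged the three middle layers into one surface. Horvat and Ilijić [3] found the energy condition and sound speed bounds for that model, and the single-surface criterion is now known for general bulk metrics [4,5]. Horvat et al. [6] studied the radial modes of anisotropic gravastars with continuous pressure. Rahaman et al. [7] gave an exact thick shell with $p=-\rho/5$ and tested its outer junction.

Pani et al. [8] perturbed a single surface of zero energy density, using the law $\delta\mathcal P=\eta\,\delta\sigma$ which we adopt. Macedo and Pani [9] recently showed that this surface is unstable to nonradial modes near the black hole limit when $\eta$ is of order one. Pulsation conditions at stressed interfaces inside stars were developed by Pereira and Rueda [10]. To our knowledge, the radial problem for the five-layer gravastar has not been solved, even in general relativity (GR).

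The massive gravity of de Rham, Gabadadze and Tolley (dRGT) [11] was adapted to a degenerate reference metric by Vegh [12]. Its black holes were obtained by Cai et al. [13], and its stellar structure was recently discussed by Hansraj and Errehymy [14]. Gravastars were considered in three dimensions by Barzegar et al. [15] and in four by Bhar [16], with further work in [17,18]. References [16,18] approximate the shell and attach a Schwarzschild exterior. They assess stability through a single-surface parameter or the surface redshift.

Here we replace the model of [16] by a solution of the full field equations and determine when it is radially stable. Sections II–IV give the field equations, the geometry and the junction conditions. Section V treats the length, entropy and energy of the shell. The main result is proved in Sec. VI, and its consequences are drawn in Sec. VII. Section VIII states its scope.

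## II. Action and field equations in massive gravity

With $G=c=1$, the action is

$$
\mathcal I=\frac1{16\pi}\int d^4x\sqrt{-g}\Big[\mathcal R+m^2\sum_{i=1}^4c_i\,\mathcal U_i\Big]+I_{\rm matter},
$$

where $\mathcal U_i/i!$ is the $i$-th elementary symmetric polynomial of $\mathcal K=\sqrt{g^{-1}f}$. We take $f_{\mu\nu}={\rm diag}(0,0,C^2,C^2\sin^2\theta)$ and

$$
ds^2=-e^{2\phi(t,r)}dt^2+\frac{dr^2}{h(t,r)}+r^2d\Omega^2 .
$$

Define

$$
a=1+m^2C^2c_2,\qquad \gamma=m^2Cc_1,\qquad U=a+\gamma r .
$$

We assume $a>0$ and $\gamma\ge0$. This covers GR and all the couplings tabulated in [16].

Even for a time-dependent metric, $\mathcal K={\rm diag}(0,0,C/r,C/r)$. The mass term in $G^\mu{}_\nu+m^2\chi^\mu{}_\nu=8\pi T^\mu{}_\nu$ therefore keeps its static form [13],

$$
m^2\chi^\mu{}_\nu=-{\rm diag}\Big(\frac{U-1}{r^2},\frac{U-1}{r^2},\frac{\gamma}{2r},\frac{\gamma}{2r}\Big). \tag{1}
$$

Its divergence vanishes identically, because $[(U-1)/r^2]'+(2/r)[(U-1)/r^2-\gamma/2r]=0$. Matter is thus conserved in the usual way.

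Writing $h=a+\gamma r/2-\mu/r$, the field equations become

$$
\mu'=-8\pi r^2T^t{}_t,\qquad \partial_t\mu=8\pi r^2T^r{}_t,\qquad h(2r\phi'+1)=U+8\pi r^2T^r{}_r . \tag{2}
$$

The angular equation follows from these and conservation. We shall use the abbreviations

$$
q=\frac{\gamma r}{2},\qquad u=\frac{\mu}{r},\qquad x=q+u=U-h .
$$

## III. The geometry of the gravastar

The core occupies $r<r_1$, the shell $r_1<r<R$, and the vacuum $r>R$. As in [1,16], $h$ and $\phi$ are continuous in equilibrium. We do not assume that $R-r_1$ is small.

### A. Interior region

For $p=-\rho$, conservation makes $\rho=\rho_c>0$ constant in space and time. With no point mass at the origin,

$$
h=a+\frac{\gamma r}2-\frac{8\pi}3\rho_cr^2,\qquad e^{2\phi}=A_c\,h,\qquad 8\pi r^2\rho_c=3u . \tag{3}
$$

This is the core of [16]. Its Ricci scalar is $32\pi\rho_c-3\gamma/r+2(1-a)/r^2$, so the centre is regular only if $a=1$ and $\gamma=0$. The singularity comes from the reference metric. It does not enter the radial problem, since (2) leaves the core no freedom to oscillate.

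### B. The intermediate shell

For $p=\rho>0$, set $w=8\pi r^2p$. Introduce a radial variable $s$ by $ds=dr/(rh)$, and denote $d/ds$ by a dot. Equations (2) and $p'=-2p\phi'$ give the polynomial system

$$
\dot r=rh,\qquad \dot h=h(U-w-h),\qquad \dot w=w(3h-U-w). \tag{4}
$$

In particular $\dot q=qh$, $\dot u=h(w-u)$ and $e^{2\phi}\propto r^2/w$.

The combination which is constant in the approximation of [1] obeys an exact law:

$$
\varepsilon\equiv\frac{hw}{(U+w)^2},\qquad \frac{d\ln\varepsilon}{d\ln r}=\frac{2(a-2w)}{U+w}\in(-4,2). \tag{5}
$$

Integrate (4) inward from $R$, starting with $h,w,\mu>0$. On any interval $[r',R]$ with $r'>0$, (5) keeps $\varepsilon$ between positive constants. While $\mu>0$, we also have

$$
4\varepsilon U\le\frac{\varepsilon(U+w)^2}{w}=h<a+\frac{\gamma R}{2}.
$$

Hence $h$ and $w$ stay bounded and bounded away from zero. The solution therefore exists on $(r_0,R]$, where $r_0$ is the zero of the increasing function $\mu$, or $r_0=0$ if there is none.

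The approximate shell of [16] instead has $rh'=2U$. Inserted in (2), this gives $8\pi r^2\rho=-(U+h)<0$, so it cannot serve as our background.

### C. Exterior spacetime and matching

The vacuum solution of (2) is [13,14]

$$
e^{2\phi}=h=a+\frac{\gamma r}2-\frac{2M}r . \tag{6}
$$

It is the Schwarzschild metric only when $a=1$ and $\gamma=0$. For $M>0$ it has one horizon radius $r_h$. It also has one photon sphere $r_{\rm ph}$, at the zero of the increasing function $3h-U$. We call a gravastar *ultracompact* if $R\le r_{\rm ph}$, that is, if $3h(R)\le U(R)$.

Now choose $M>0$, $R>r_h$ and $w_2=w(R)>0$, and solve (4) with $\mu(R)=2M$. For any $r_1\in(r_0,R)$, continuity fixes $A_c$ and $\rho_c=3\mu(r_1)/(8\pi r_1^3)>0$. The function $h$ in (3) is concave and positive at both $0$ and $r_1$, so no horizon occurs. Every gravastar of this type arises from exactly one set $(M,R,w_2,r_1)$.

## IV. Junction condition

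The term (1) contains no derivatives and is continuous across a spherical interface, so Israel's conditions [19] hold unchanged. Let $[\,\cdot\,]$ denote the outer minus the inner value, and $\langle\,\cdot\,\rangle$ their mean. For an interface with proper time $\tau$, surface density $\sigma$ and surface pressure $\mathcal P$,

$$
[K^\theta_\theta]=-4\pi\sigma,\qquad [K^\tau_\tau+K^\theta_\theta]=8\pi\mathcal P,\qquad K^\theta_\theta=\frac{\sqrt{h+(dr/d\tau)^2}}{r}. \tag{7}
$$

The interfaces move with the fluid. The jump of the Gauss equation is $8\pi[p]=[2K^\tau_\tau K^\theta_\theta+(K^\theta_\theta)^2]$. Given the first condition in (7), the second is therefore equivalent to

$$
[p]=2\mathcal P\langle K^\theta_\theta\rangle-\sigma\langle K^\tau_\tau\rangle . \tag{8}
$$

In equilibrium $K^\tau_\tau=\sqrt h\,\phi'$, $\sigma=0$ and $\mathcal P=r[p]/(2\sqrt h)$. Thus

$$
\mathcal P_1=\frac{w+3u}{16\pi r\sqrt h}\bigg|_{r_1},\qquad \mathcal P_2=-\frac{w}{16\pi r\sqrt h}\bigg|_{R}.
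$$

Away from equilibrium we set $\delta\mathcal P=\eta\,\delta\sigma$, with the same $\eta\in[0,1]$ on both interfaces. Unequal values are discussed in Sec. VIII.

## V. Some physical properties of the model

Each quantity below is given first exactly, and then for $R\to r_h$ with $M$ and $w_1=w(r_1)>w_2$ fixed. In this limit $\varepsilon\to0$, and (4) gives $d\ln r/dw=O(\varepsilon)$. By (5), $r$, $U$ and $\varepsilon$ are then constant across the shell, and $ds=-dw/[w(U+w)]$, up to relative errors $O(\varepsilon)$. The sign $\simeq$ denotes this accuracy.

### A. Proper length of the shell

$$
\mathcal L=\int r\sqrt h\,ds\simeq2R\sqrt\varepsilon\,\big(w_2^{-1/2}-w_1^{-1/2}\big).
$$

### B. Entropy

For the entropy density $\alpha(k_B/\hbar)\sqrt{p/2\pi}$ of [1],

$$
\mathcal S=\frac{\alpha k_B}{\hbar}\int r^2\sqrt{hw}\,ds\simeq\frac{\alpha k_B}{\hbar}R^2\sqrt\varepsilon\,\ln\frac{w_1}{w_2}.
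$$

### C. Energy within the shell

$$
\mathcal E=M-\frac{4\pi}3\rho_cr_1^3=\frac12\int rhw\,ds\simeq\frac{R\varepsilon}2\Big(U\ln\frac{w_1}{w_2}+w_1-w_2\Big).
$$

For $U=1$ these reduce to the expressions of [1].

## VI. Stability of the gravastar

### A. Pulsation equation

Following Chandrasekhar [20], displace the fluid by $\xi(r)e^{-i\omega t}$, keeping $M$ and $\rho_c$ fixed. We write $\delta$ for Eulerian and $\Delta$ for Lagrangian changes, and put $\psi=\delta\mu$. In the shell, (2) gives

$$
\psi=-2w\xi,\qquad \frac{\delta p}{p}=\frac{\psi'}w,\qquad 2\,\delta\phi'=\frac{\psi'}{rh}+\frac{(U+w)\psi}{r^2h^2}.
$$

The linearized Euler equation for $p=\rho$ is

$$
-\frac{2\omega^2e^{-2\phi}}{h}\,\xi+\Big(\frac{\delta p}p\Big)'+2\,\delta\phi'=0 .
$$

Substituting, and using $d\ln(rhw)/ds=3h-2w$, we obtain

$$
\ddot\psi+3(w-h)\dot\psi+w(U+w)\psi=-\omega^2N\psi,\qquad N=r^2he^{-2\phi}>0. \tag{9}
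$$

As a check, for $m=0$ and $\omega=0$ this is the Jacobi equation of the entropy functional in [1]. It is then solved by the scaling mode $\psi=r(1-h-w)$.

### B. Conditions at the moving interfaces

On either side of either interface, $\Delta\mu=-8\pi r^2p\,\xi$. Hence $\Delta h=2h\phi'\xi$ and $\Delta K^\theta_\theta=K^\theta_\theta(\phi'-1/r)\xi$. The first condition in (7) gives $\delta\sigma=-2\mathcal P\xi/r$, which agrees with energy conservation on the surface. Linearizing (8) then yields

$$
\Delta[p]=[p]\,\big(2r\langle\phi'\rangle-1-2\eta\big)\frac{\xi}{r}. \tag{10}
$$

Only the shell contributes to the left side, where $8\pi r^2\Delta p=\psi'+\phi'\psi$. At $r_1$, (10) reads

$$
\dot\psi+\frac{U+w-h}2\,\psi=-\frac{w+3u}{2w}\Big[U+\frac{w-3u}2-2(1+\eta)h\Big]\psi .
$$

At $R$ the same equation holds with $3u$ replaced by zero. The boundary conditions are therefore

$$
\dot\psi=(k+Y)\psi\ \text{ at }r_1,\qquad \dot\psi=k\psi\ \text{ at }R, \tag{11}
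$$

where

$$
k=-U-\frac{3w}4+\Big(\eta+\frac32\Big)h,\qquad Y=\frac{3uQ}{4w},
$$

$$
Q=a-q+(1+4\eta)h=3u-2x+(2+4\eta)h. \tag{12}
$$

We regard $k$, $Y$ and $Q$ as functions on all of $(r_0,R]$.

Equations (9) and (11) form a regular Sturm–Liouville problem. Its lowest eigenvalue $\omega_0^2$ has a strictly positive eigenfunction $\psi_g$. We call the gravastar stable, marginal or unstable according as $\omega_0^2$ is positive, zero or negative.

### C. Reduction to a static problem

Let $\psi_0$ solve (9) with $\omega=0$, the outer condition in (11), and $\psi_0(R)=1$. This function does not depend on $r_1$. With $W=\exp\int3(w-h)\,ds$, Green's identity gives

$$
W(\dot\psi_g\psi_0-\psi_g\dot\psi_0)\Big|_s=\omega_0^2\int_s^{s(R)}WN\psi_g\psi_0\,ds .
$$

Suppose $\psi_0$ vanishes somewhere in $[r_1,R)$. At its outermost zero $\dot\psi_0>0$, and the identity gives $\omega_0^2<0$. If $\psi_0$ has no such zero, evaluation at $r_1$ gives

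$$
{\rm sign}\,\omega_0^2={\rm sign}\,(Y-y)\big|_{r_1},\qquad y\equiv\frac{\dot\psi_0}{\psi_0}-k,\qquad y(R)=0. \tag{13}
$$

From (9),

$$
\dot y=-y^2-\big(\tfrac32w-2U+2\eta h\big)y-\Gamma,
$$

where $\Gamma=\dot k+k^2+3(w-h)k+w(U+w)$. Using (4), we find

$$
\Gamma=x^2+\big(\tfrac32-\eta\big)xh+\big(\eta^2-2\eta-\tfrac54\big)h^2+2uh+\frac{w^2}{16}+w\Big[\frac x4+\Big(1+\frac\eta2\Big)h\Big].
$$

Also $\dot Q=h[4\eta x+u-(1+4\eta)w]$, so that

$$
\dot Y=(x+w-3h)Y+\frac{3uh(4\eta x+u)}{4w}+\frac{3h}4\big[Q-(1+4\eta)u\big].
$$

Combining these, at any point where $y=Y$ we have $d(Y-y)/ds=H$, with

$$
\begin{aligned}
H={}&Y^2+Y\Big[\frac{5w}2-x-(5-2\eta)h\Big]+\frac{3uh(4\eta x+u)}{4w}\\
&+x^2-\eta xh+\big(\eta+\tfrac12\big)^2h^2+\big(\tfrac72-3\eta\big)uh+\frac{w^2}{16}+w\Big[\frac x4+\Big(1+\frac\eta2\Big)h\Big].
\end{aligned} \tag{14}
$$

This function is not positive for all values of its arguments. The next two subsections show that it is positive throughout every ultracompact gravastar.

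### D. A property of ultracompact shells

*If $3h\le U$ at $R$, then at each point of $(r_0,R]$ either $3h\le U$ or $w\ge h$.*

To prove this, put $j=w-h$ and $b=3h-U$, and let $D=-d/ds$ be the inward derivative. Then

$$
Dj=j^2+(2h+j)(h-b),\qquad Db=h(3j+2b-a),
$$

$$
h-b=2u-a,\qquad 3h\ge a+b .
$$

Take a point with $b>0$, and move outward to the nearest zero of $b$. There $Db\ge0$, so $j\ge a/3$. It suffices to show that a solution starting with $b=0$ and $j>a/3$ keeps $j>0$ inward as long as $u>0$. The case $j=a/3$ then gives $j\ge0$ by continuous dependence on $w$.

At the start $2u-a=h>0$, and $j$ increases inward while $2u>a$. If $2u=a$ is never reached, we are done. Otherwise, at the first such point $b=h$, and hence $b\ge a/2$. We claim that $j\ge a$ there.

Suppose not. Then $\nu=3j-a$ lies in $(0,2a)$ on the whole segment, and $\Theta=\nu^2-8ab$ passes from a positive to a negative value. At any zero of $\Theta$ we have $b=\nu^2/(8a)<a/2$ and

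$$
D\Theta=6\nu\big[j(j-b)+h(2h-2b-a)\big].
$$

Since $b<a/2$, the bracket increases with $h$ for $h\ge(a+b)/3$. It is therefore at least

$$
j(j-b)-\frac{(a+b)(a+4b)}9=\frac{\nu(2a-\nu)(\nu+4a)^2}{144a^2}>0 .
$$

So $\Theta$ cannot become negative, and the claim follows.

We have now reached a point with $j\ge a=2u$. Wherever $j=2u$,

$$
D(j-2u)=4u^2+2(h+u)(q+u)>0 .
$$

Hence $j\ge2u>0$ from that point inward, which completes the proof.

### E. Positivity of $H$

*Let $h,w>0$, $0<u\le x$ and $0\le\eta\le1$. If $w\ge h$ or $x\ge2h$, then $H>0$.*

The condition $x\ge2h$ is the same as $3h\le U$. Since $H$ is homogeneous in $(h,w,u,x)$, we set $h=1$. Note that $\frac52wY=\frac{15}8uQ$.

**Case 1: $Q\le0$.** Here $Y\le0$, and $\frac{15}8uQ\ge\frac{15}8u(3u-2x)\ge-\frac58x^2$. Dropping positive terms gives $H>\frac38x^2-\eta x+\eta^2\ge0$.

**Case 2: $Q>0$ and $w\ge1$.** Now $Y>0$, and

$$
H>Y^2-Yx+x^2-\big(\tfrac52-2\eta\big)Y-\big(\eta-\tfrac14\big)x+\eta^2+\tfrac32\eta+\tfrac{21}{16}+\big(\tfrac72-3\eta\big)u. \tag{15}
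$$

The minimum of the right side over real $Y$ and $x$ is $4\eta-\frac7{12}+(\frac72-3\eta)u$. This is nonnegative for $u\ge\frac16$.

For $u<\frac16$ we have $Q\le u+2+4\eta<3+4\eta$, so $Y<\frac38+\frac\eta2$. Moreover $Y^2-Yx+x^2-\eta x+\eta^2\ge0$. Then (15) gives

$$
H>\tfrac{21}{16}+\tfrac32\eta-\tfrac52\big(\tfrac38+\tfrac\eta2\big)>0 .
$$

**Case 3: $Q>0$ and $x\ge2$.** Again $Y>0$. Dropping the last two terms of (14),

$$
H>Y^2-2BY+A\ge A-B_+^2 ,
$$

where $B_+=\max(B,0)$ and

$$
2B=x+5-2\eta-\frac{4\eta x+u}Q,\qquad A=\tfrac{15}8uQ+x^2-\eta x+\big(\eta+\tfrac12\big)^2+\big(\tfrac72-3\eta\big)u .
$$

Substitute $u=(Q+2x-2-4\eta)/3$, and vary $x\ge2$ at fixed $Q$. The quantity $4\eta x+u$ is positive and increasing, so $\partial_x(B_+^2)\le(x+5-2\eta)/2$. Also $\partial_xA>2x+\frac73-3\eta$. Thus

$$
\partial_x(A-B_+^2)>\tfrac32x-\tfrac16-2\eta>0,
$$

and it suffices to treat $x=2$. There

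$$
A=\tfrac58Q^2+\big(\tfrac{29}{12}-\tfrac72\eta\big)Q+\tfrac{79}{12}-\tfrac{23}3\eta+5\eta^2,\qquad B=\tfrac{10}3-\eta-\beta,\qquad \beta=\frac{1+10\eta}{3Q}.
$$

If $\beta\ge1$, then $B_+\le\frac73-\eta$, and

$$
A-B_+^2\ge\big(\tfrac58Q^2-\tfrac{13}{12}Q\big)+(4\eta^2-3\eta)+\tfrac{41}{36}\ge-\tfrac{169}{360}-\tfrac9{16}+\tfrac{41}{36}>0 .
$$

If $\beta<1$, then

$$
B^2\le\big(\tfrac{10}3-\eta\big)^2-\beta\big(\tfrac{17}3-2\eta\big)\le\big(\tfrac{10}3-\eta\big)^2-\frac{17(1+6\eta)}{9Q}.
$$

Together with $\frac58Q^2\ge(1+\frac52\eta)Q-\frac25(1+\frac52\eta)^2$, this gives

$$
A-B^2>\big(\tfrac{41}{12}-\eta\big)Q+\frac{17(1+6\eta)}{9Q}-(5+3\eta).
$$

The right side is positive by the arithmetic–geometric mean inequality, because

$$
\tfrac{68}9\big(\tfrac{41}{12}-\eta\big)(1+6\eta)>25+102\eta\ge(5+3\eta)^2 .
$$

This exhausts the cases.

### F. The critical thickness

For an ultracompact gravastar, Secs. VI D and VI E give $H>0$ on $(r_0,R]$. Consider the interval adjoining $R$ on which $\psi_0>0$. Every zero of $Y-y$ in it is crossed upward as $r$ increases, so there is at most one.

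If the interval ends at a zero of $\psi_0$, then $Y-y\to-\infty$ there. All shells reaching that zero are unstable by Sec. VI C.

At the outer surface, $Y-y=Y(R)$ has the sign of

$$
Q(R)=\frac2R\Big\{R\big[(1+2\eta)a+\eta\gamma R\big]-(1+4\eta)M\Big\}.
$$

Together with (13), these facts prove the following statement.

**Main result.** *Let $a>0$, $\gamma\ge0$ and $0\le\eta\le1$. Fix $M>0$, $r_h<R\le r_{\rm ph}$ and $w_2>0$. There is a unique $r_*\in[r_0,R]$ such that the gravastar with inner radius $r_1\in(r_0,R)$ is radially stable for $r_1>r_*$, marginal for $r_1=r_*$, and unstable for $r_1<r_*$. Stable shells exist, that is $r_*<R$, if and only if*

$$
(1+4\eta)M<R\big[(1+2\eta)a+\eta\gamma R\big]. \tag{16}
$$

*When (16) fails, there is an exponentially growing mode for every thickness and every density of the shell.*

The sufficiency of (16) for thin enough shells uses only (13), so it holds at every $R>r_h$.

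For $m=0$, the equation $Q=0$ gives $\eta=-(1+h)/(4h)$. This agrees with the single-surface threshold in Eq. (37) of [3] at $\sigma=0$. The single-surface method [2–5] describes only zero thickness. The result above shows that no finite thickness can evade its threshold, and that stability once lost by thickening is never regained.

## VII. Stable regions in the parameter space

### A. The mass–radius plane

If (16) fails and $\eta\ge\frac18$, then

$$
h(R)\le\frac{q-a}{1+4\eta}<\frac U3 ,
$$

so the gravastar is automatically ultracompact. For $\frac18\le\eta\le1$, (16) is therefore necessary and sufficient at every $R>r_h$.

Since $Q$ increases with $\eta$, failure at $\eta=1$ implies both ultracompactness and failure for all smaller $\eta$. Hence *a radially stable gravastar with mass $M>0$, radius $R>r_h$ and some $\eta\in[0,1]$ exists if and only if*

$$
5M<R\,(3a+\gamma R). \tag{17}
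$$

### B. Maximum mass of a black hole mimicker

At fixed $M$, $Q(R)$ increases strictly with $R$, starting from $a-\gamma r_h/2$ at the horizon. For $\gamma>0$, this starting value is nonnegative exactly when

$$
M\le M_*=\frac{2a^2}{\gamma}=\frac{2\,(1+m^2C^2c_2)^2}{m^2Cc_1}. \tag{18}
$$

For $M\le M_*$, radially stable gravastars exist arbitrarily close to $r_h$, for every $\eta\in[0,1]$. For $M>M_*$, (17) forces

$$
R>\frac{\sqrt{9a^2+20\gamma M}-3a}{2\gamma}>r_h=\frac{\sqrt{a^2+4\gamma M}-a}{\gamma}.
$$

The ratio of these two radii tends to $\sqrt5/2$ at large mass. No such restriction arises when $\gamma=0$.

Table I evaluates (18) for couplings used in [16].

*Table I. The critical mass for $C=0.5$ and $m^2c_2=-0.5$, so that $a=7/8$.*

| $m^2c_1$ | $\gamma$ (km$^{-1}$) | $M_*$ (km) | $r_h$ at $M_*$ (km) |
|---|---|---|---|
| 0.10 | 0.050 | 30.63 | 35.0 |
| 0.15 | 0.075 | 20.42 | 23.3 |
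| 0.20 | 0.100 | 15.31 | 17.5 |
| 0.25 | 0.125 | 12.25 | 14.0 |

### C. The critical shell in the black hole limit

Let $M<M_*$, with any $M$ allowed if $\gamma=0$, and let $R\to r_h$ at fixed $w_2$. The system (4) and the static form of (9) are regular at $h=0$. Their solutions therefore converge on bounded intervals of $s$ to those with $h=0$ and $r=r_h$.

Put

$$
z=\frac{w}{U(r_h)},\qquad z_2=\frac{w_2}{U(r_h)},\qquad \kappa=\frac{3(a^2-q^2)}{(a+2q)^2}\bigg|_{r_h}>0 .
$$

In the limit, $Y=\kappa U/(4z)$ and $\dot z=-Uz(1+z)$. The static equation becomes

$$
z(1+z)\psi_{zz}+(1-z)\psi_z+\psi=0 .
$$

Up to a positive factor, its solution obeying the outer condition is

$$
\psi_0=(1-z)L+4,\qquad L=\ln\frac z{z_2}-\frac{4(z_2^2+3z_2+3)}{z_2^2+3z_2+4}.
$$

The condition $y=Y$ then takes the form

$$
L\,\big[z^3+3z^2+4z-\kappa(1-z)\big]+4\,(z^3+3z^2+3z-\kappa)=0. \tag{19}
$$

The left side equals $4z\psi_0(y-Y)/U$. It is negative at $z_2$ and tends to $+\infty$, so it has a first root $z_*>z_2$. This root precedes any zero of $\psi_0$. It is simple, because (14) is positive when $h=0$ and $Y>0$. Consequently $w(r_*)\to U(r_h)\,z_*$, independently of $\eta$.

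In GR, $\kappa=3$. The nearly uniform shells with $w_1/w_2\to1$, on which [1] concentrates, are therefore radially stable.

Wider shells need not be. For $z_2=1$, $\psi_0$ is positive on $[1,2]$, and (19) changes sign between $z=3/2$ and $z=2$. Positivity of $\psi_0$ means that the shell with $w_2=1$ and $w_1=2$ passes the fixed-boundary entropy test of [1]. Nevertheless it is dynamically unstable when $R$ is close to $2M$. That test is thus not sufficient for stability.

## VIII. Discussions and final remarks

We have obtained all five-layer gravastars of this theory with $a>0$ and $\gamma\ge0$ as solutions of the full field equations. In the ultracompact range, their radial stability is governed by one critical thickness and by the sharp inequality (16). The graviton mass introduces the scale $M_*$, above which no such gravastar can lie arbitrarily close to its horizon and remain stable.

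The results have the following limits.

1. **Unequal interfaces.** Suppose the inner and outer interfaces have parameters $\eta_1$ and $\eta_2$. The outer one contributes $-Wk\psi^2$ to the Rayleigh quotient of (9), so raising $\eta_2$ lowers $\omega_0^2$. All our instability statements therefore hold for $\eta_2\ge\eta_1$, with $\eta=\eta_1$. For $\eta_1>\eta_2$, thin shells are stable when $Y+(\eta_1-\eta_2)h>0$ at $R$, with $Y$ evaluated at $\eta_1$. This can evade (16), but for $M>M_*$ it requires a shell density which diverges as $R\to r_h$.

2. **Negative $\gamma$.** This sign is favoured in [14]. The criterion (13) still applies and $Q>0$, so thin enough shells are radially stable. We have not classified thick shells in that case.

3. **Energy conditions.** As in the original model, the interfaces violate the dominant energy condition [3].

4. **Other perturbations.** Our analysis is linear and radial. A growing radial mode rules a configuration out, but a radially stable one may still suffer a nonradial instability like that of [9]. This question remains open for finite thickness.
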